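\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\e}[1]{\mathrm{e}(#1)}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Period functions and a cotangent integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simple proof of the theorem of Bettin and Conrey which continues
the period function of $\sum_{n\geq1}\sigma_a(n)\e{nz}$ to $|\arg z|<\pi$ by
an explicit formula, for every complex $a$. The continuation comes from one
application of the residue theorem to a product of two cotangents, and the
formula from expanding one of the two factors. The functional equation of
$\zeta(s)$ is not assumed. The same integral gives short proofs of their
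asymptotic formula for the Taylor coefficients and of their reciprocity
formula for cotangent sums.
\end{abstract}

\section{Introduction}

The Fourier expansion of the holomorphic Eisenstein series makes sense for any
complex weight $a+1$, although in general it does not define a modular form.
Its failure to transform correctly under $z\mapsto-1/z$ is measured by a
function $\psi_a(z)$, which is a period function in the sense of Lewis and
Zagier~\cite{LZ}. It is defined on the upper half plane, but it continues to
the slit plane $\C':=\C\setminus\R_{\leq0}$. Bettin and
Conrey~\cite[Theorem~1]{BC} gave an explicit formula for the continuation,
valid for all $a$, and built on it their study of the second moment of
$\zeta(s)$, of Voronoi's formula and of cotangent sums.

Their proof is brief on the page, but it draws on the analytic theory of
$\zeta(s)$. The two series that make up $\psi_a$ are written as inverse Mellin
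transforms, one contour is moved across the critical strip by means of
Stirling's formula and growth estimates for $\zeta$, and the other is matched
with it by two applications of the functional equation. A second route starts
from Lipschitz's summation formula and the sums $\sum(mz+n)^{-a-1}$; see
Lewittes~\cite{Le}, Lewis and Zagier~\cite{LZ}, and the account in~\cite{DK}.
This gives the continuation quickly when $\Re(a)>1$. For other $a$ one must
also continue a double zeta function, and the explicit formula still has to be
derived.

In this paper we show that none of these tools is needed. Put $z=w^2$, so that
$\C'$ becomes the half plane $\Re(w)>0$. Then, for small $\varepsilon>0$,
\begin{equation}\label{main}
\zeta(-a)\,\psi_a(w^2)=-\frac1{2w^{1+a}}
\int_{\varepsilon-i\infty}^{\varepsilon+i\infty}
t^a\pr{1+\cot(\pi wt)\cot\frac{\pi t}w}dt .
\end{equation}
The integral converges for all $a$ and all such $w$, and the two rows of poles
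to the right of the path produce the two Eisenstein series. This proves the
continuation in every weight at once. To reach the formula of Bettin and
Conrey we let $\varepsilon\to0$ and expand one cotangent. The only identity
for $\zeta$ that this requires, beyond those of Euler, is the functional
equation, and that is the case $w=1$ of the same computation.

There are two further gains. First, when $w^2$ is a positive rational the two
rows of poles fall on one line, and the sum of the residues is the reciprocity
formula~\cite[Theorem~4]{BC}. Its non-smooth correction term is the
contribution of the double poles. The Estermann function and the passage to
the boundary of the upper half plane are not needed. Second, the asymptotic
formula for the Taylor coefficients~\cite[Theorem~2]{BC} reduces to Laplace's
method for a single integral. The earlier proofs go through an infinite sum of
integrals of Bessel functions; see also Akatsuka and Murakami~\cite{AM}, who
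obtain a complete asymptotic expansion at the point $1$ when $a=0$.

The idea of integrating a product of two cotangents is old. Siegel~\cite{Si}
used it for Dedekind's $\eta$-function, which is the case $a=-1$, and there is
a similar proof of the reciprocity law for Dedekind sums~\cite{RG}. The closest
work to ours is that of Auli, Bayad and Beck~\cite[Theorem~1.2]{ABB}. For
rational $w^2$ and $\Re(a)<-1$ they prove a reciprocity formula containing the
integral~\eqref{main} without the term $1$, and they pass to $\psi_a$ by
quoting~\cite{BC}. Darses and Hillion~\cite{DH} have a related result for
$a=0$, and for $\Re(a)>1$ a transformation formula with a principal value
integral of this type goes back to Ramanujan (see~\cite[\S1]{DK}). Our
contribution is to prove~\eqref{main} directly, in a form valid for all $a$ and
on the whole slit plane, and to deduce the theorems of~\cite{BC} from it.

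\section{Statement of results}

We write $\e z:=e^{2\pi iz}$ and $\sigma_a(n):=\sum_{d\mid n}d^a$. Powers take
their principal values, and $\int_{(c)}$ is the integral upwards along the line
of real part $c$. For $\Im(z)>0$ let
\[
\s_a(z):=\sum_{n\geq1}\sigma_a(n)\e{nz}
=\sum_{n\geq1}\frac{n^a\,\e{nz}}{1-\e{nz}},\qquad
E_{a+1}(z):=1+\frac{2\s_a(z)}{\zeta(-a)},
\]
and
\[
\psi_a(z):=E_{a+1}(z)-z^{-1-a}E_{a+1}(-1/z).
\]
As in~\cite{BC}, formulas are read as identities of meromorphic functions
of~$a$. The main theorem is the following.

\begin{theo}[Bettin and Conrey]\label{t1}
Let $a\in\C$, and let $M\geq0$ be an integer with $M\geq-\frac12\Re(a)$. Then
$\psi_a$ continues holomorphically to $\C'$, where
\begin{equation}\label{three}
\psi_a(z)-\psi_a(z+1)=(z+1)^{-1-a}\,\psi_a\pr{\frac z{z+1}}
\end{equation}
and
\begin{equation}\label{rep}
\psi_a(z)=\frac i{\pi z}\frac{\zeta(1-a)}{\zeta(-a)}
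-\frac i{z^{1+a}}\cot\frac{\pi a}2+i\frac{g_a(z)}{\zeta(-a)}.
\end{equation}
Here
\begin{equation}\label{g}
g_a(z):=\sum_{n=1}^M\beta_nz^{2n-1}
+\frac1{\pi i}\int_{(-\frac12-2M)}\zeta(s)\zeta(s-a)\Gamma(s)
\frac{\cos\frac{\pi a}2}{\sin\frac{\pi(s-a)}2}(2\pi z)^{-s}\,ds,
\end{equation}
the integral converges absolutely on $\C'$, and
\[
\beta_n:=2(-1)^n\frac{B_{2n}}{(2n)!}\zeta(1-2n-a)(2\pi)^{2n-1}.
\]
\end{theo}

In the arXiv text of~\cite{BC} the finite sum in~\eqref{g} is stated with the
opposite sign. This is a misprint: it would make $g_a$ depend on $M$, and the
proofs there use the sign given here.

Next we consider the Taylor coefficients of $g_a$.

\begin{theo}[Bettin and Conrey]\label{t2}
For $m\geq0$ we have
\begin{equation}\label{exact}
\begin{split}
\frac{g_a^{(m)}(1)}{m!}={}&\zeta(-a)\cot\frac{\pi a}2\binom{-1-a}m
-\frac{\zeta(1-a)}\pi\pr{\binom{-a}{m+1}+(-1)^m}\\
&-\sum_{1\leq n\leq m/2}\beta_n\binom{-2n-a}{m+1-2n}.
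\end{split}
\end{equation}
Moreover, let $\Re(\tau)>0$ and $\mu:=2\sqrt{\pi m/\tau}$. As $m\to\infty$,
\begin{equation}\label{asy}
\begin{split}
\frac{g_a^{(m)}(\tau)}{m!}={}&(-1)^m\cos\pr{\frac{\pi a}2}
\frac{2^{\frac74-\frac a2}}{\pi^{\frac34+\frac a2}}\,
\frac{e^{-\mu}}{m^{\frac14-\frac a2}\,\tau^{m+\frac34+\frac a2}}\\
&\times\pr{\cos\pr{\mu-\frac\pi\tau-\frac\pi8(2a-1)}
+O_{a,\tau}\pr{\frac{e^{|\Im(\mu)|}}{\sqrt m}}}.
\end{split}
\end{equation}
\end{theo}

These are the two formulas of~\cite[Theorem~2]{BC}, with some corrections. The
sign mentioned above recurs in the sum in~\eqref{exact}. Formula~\eqref{asy}
agrees with the printed one at $\tau=1$. For other $\tau$ the printed
$\sqrt{\pi\tau m}$ and $\pi\tau$ should be $\sqrt{\pi m/\tau}$ and $-\pi/\tau$,
as the proof in~\cite{BC} also shows, and for non-real $\tau$ the error term
must allow for the growth of the cosine. For odd $a<0$, \eqref{exact} shows
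that $\pi g_a^{(m)}(1)$ is a rational polynomial in $\pi^2$. This is asserted
in~\cite{BC} for even $a\leq0$ too, but then $\gamma-\log2\pi$ or $\zeta(1-a)$
appears, and we do not claim it.

Finally, for coprime integers $h$ and $k\geq1$, let
\[
c_a\pr{\frac hk}:=k^a\sum_{m=1}^{k-1}\cot\pr{\frac{\pi mh}k}
\zeta\pr{-a,\frac mk},
\]
where $\zeta(s,x)$ is Hurwitz's function. This sum is odd in $h$, and it is
entire in $a$ because the poles at $a=-1$ cancel.

\begin{theo}[Bettin and Conrey]\label{t3}
For coprime $h,k\geq1$ and $a\in\C$,
\[
c_a\pr{\frac hk}-\pr{\frac kh}^{1+a}c_a\pr{\frac{-k}h}
+k^a\frac{a\zeta(1-a)}{\pi h}=-i\zeta(-a)\psi_a\pr{\frac hk}.
\]
\end{theo}

\section{The period function}

This section contains the whole proof of Theorem~\ref{t1}. Put
\[
f(t):=\coth\pi t-1=\frac2{e^{2\pi t}-1},\qquad
r(x):=\coth\pi x-\frac1{\pi x}.
\]
Apart from the fact that $\Gamma$ and $\zeta$ are meromorphic, we take for
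granted only the integral
\begin{equation}\label{F}
F(s):=2(2\pi)^{-s}\Gamma(s)\zeta(s)=\int_0^\infty f(t)t^{s-1}\,dt
\qquad(\Re(s)>1)
\end{equation}
and Euler's expansions
\begin{equation}\label{r}
\begin{split}
r(x)&=\frac1\pi\sum_{n\geq1}\frac{2x}{x^2+n^2}\\
&=\frac2\pi\sum_{n\geq1}(-1)^{n-1}\zeta(2n)x^{2n-1}
=2\sum_{n\geq1}\frac{B_{2n}}{(2n)!}(2\pi x)^{2n-1},
\end{split}
\end{equation}
where the second line holds for $|x|<1$.

For $z\in\C'$, $w=\sqrt z$ and $0<\varepsilon<\min(\Re(w),\Re(1/w))$, define
\[
\Phi_a(z):=\frac i{2w^{1+a}}\int_{(\varepsilon)}t^aK(t)\,dt,\qquad
K(t):=1+\cot(\pi wt)\cot\frac{\pi t}w .
\]

\begin{lemma}\label{key}
The function $\Phi_a(z)$ is holomorphic for $(a,z)\in\C\times\C'$, and it
equals $-i\zeta(-a)\psi_a(z)$ when $\Im(z)>0$.
\end{lemma}

\begin{proof}
The poles of $K$ lie among the points $nw$ and $n/w$ with $n\in\Z$, so those to
the right of the path have $n\geq1$. As $\Im(t)\to\pm\infty$ in a vertical
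strip, both cotangents tend to $\mp i$ exponentially fast, locally uniformly
in $w$. Hence $K$ decays exponentially, and $\Phi_a(z)$ is independent of
$\varepsilon$ and holomorphic.

Let $\Re(a)<-1$. Close the path to the right by arcs $|t|=R\to\infty$, with $R$
kept at a small fixed distance from the multiples of $|w|$ and of $1/|w|$. On
these arcs $wt$ and $t/w$ stay away from the integers, so $K$ is bounded and
the arcs contribute $O(R^{1+\Re(a)})$. Thus
\begin{equation}\label{res}
\Phi_a(z)=\frac\pi{w^{1+a}}\sum_{\Re(t)>0}\operatorname{Res}\,t^aK(t)
\qquad(\Re(a)<-1).
\end{equation}
If $\Im(z)>0$ the two rows of poles are disjoint, and this reads
\begin{equation}\label{rows}
\Phi_a(z)=\sum_{n\geq1}n^a\cot(\pi nz)
+z^{-1-a}\sum_{n\geq1}n^a\cot\frac{\pi n}z.
\end{equation}
Since $i\cot\pi x=1+2\e x/(1-\e x)$, the first sum is $-i\zeta(-a)E_{a+1}(z)$
and the second is $i\zeta(-a)E_{a+1}(-1/z)$. This proves the identity for
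$\Re(a)<-1$, and both of its sides are entire in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Lemma~\ref{key} gives the continuation. For $\Im(z)>0$, periodicity shows that
both sides of~\eqref{three} equal
\[
(z+1)^{-1-a}E_{a+1}\pr{\frac{-1}{z+1}}-z^{-1-a}E_{a+1}\pr{\frac{-1}z},
\]
so~\eqref{three} holds on $\C'$.

To prove~\eqref{rep}, suppose first that $\Re(a)>1$ and $z>0$. Since
$K(t)\ll|t|^{-2}$ near $0$, we may let $\varepsilon\to0$. Putting $t=\pm iwy$
on the two halves of the imaginary axis gives
\begin{equation}\label{fold}
\Phi_a(z)=\cos\frac{\pi a}2\int_0^\infty y^a(\coth\pi y\,\coth\pi zy-1)\,dy.
\end{equation}
At $z=1$ we have $K(t)=1/\sin^2\pi t$, so $\Phi_a(1)=a\zeta(1-a)/\pi$
by~\eqref{res} and continuation in $a$. The bracket in~\eqref{fold} is then
$-f'(y)/\pi$, and integration by parts gives
$\Phi_a(1)=a\cos(\frac{\pi a}2)F(a)/\pi$. Comparing the two values, we obtain
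the functional equation
\begin{equation}\label{fe}
F(s)=\frac{\zeta(1-s)}{\cos\frac{\pi s}2}.
\end{equation}

For general $z>0$ the bracket in~\eqref{fold} is
$f(y)/(\pi zy)+f(zy)+f(y)r(zy)$. By~\eqref{F} and~\eqref{fe}, the first two
terms contribute
\[
\cos\frac{\pi a}2\pr{\frac{F(a)}{\pi z}+\frac{F(1+a)}{z^{1+a}}}
=\frac{\zeta(1-a)}{\pi z}-\frac{\zeta(-a)}{z^{1+a}}\cot\frac{\pi a}2 .
\]
So~\eqref{rep} amounts to
\begin{equation}\label{greal}
g_a(z)=\cos\frac{\pi a}2\int_0^\infty y^af(y)r(zy)\,dy.
\end{equation}
For $x>0$ we have
\begin{equation}\label{tail}
r(x)=2\sum_{n=1}^M\frac{B_{2n}}{(2n)!}(2\pi x)^{2n-1}
+\frac1{2\pi i}\int_{(-\frac12-2M)}F(s)x^{-s}\,ds.
\end{equation}
Indeed, the numerator in~\eqref{fe} is bounded for $\Re(s)\leq-\frac12$. For
$x<1$ we may therefore move the line to $-\infty$ in steps of $2$, and the
residues at $s=1-2n$, $n>M$, are the remaining terms of the power
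series~\eqref{r}. Both sides are holomorphic for $\Re(x)>0$, so~\eqref{tail}
follows. Inserting it and using~\eqref{F}, we see that the integral
in~\eqref{greal} equals
\[
2\sum_{n=1}^M\frac{B_{2n}}{(2n)!}(2\pi z)^{2n-1}F(a+2n)
+\frac1{2\pi i}\int_{(-\frac12-2M)}F(s)F(1+a-s)z^{-s}\,ds,
\]
the double integral being absolutely convergent. This proves~\eqref{greal},
because~\eqref{fe} gives
\[
\cos\frac{\pi a}2\,F(a+2n)=(-1)^n\zeta(1-2n-a),\qquad
F(1+a-s)=\frac{\zeta(s-a)}{\sin\frac{\pi(s-a)}2}.
\]

It remains to remove the restrictions on $a$ and $z$. Turning the ray
in~\eqref{F} through $\pm\theta$, for any $0<\theta<\frac\pi2$, gives
$F(s)\ll e^{-\theta|\Im(s)|}$ locally uniformly in $\Re(s)>1$. Together
with~\eqref{fe}, this shows that on the line of integration
\[
F(s)F(1+a-s)z^{-s}\ll e^{-(\frac\pi2+\theta-|\arg z|)|\Im(s)|},
\]
locally uniformly for $\Re(a)>-\frac12-2M$ and $z\in\C'$. The integral
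in~\eqref{g} is thus absolutely convergent and holomorphic in this region,
and~\eqref{rep} holds there by the identity theorem.
\end{proof}

The step leading to~\eqref{fe} is a version of the classical proof of the
functional equation by residues; compare~\cite{Li}. Note also
that~\eqref{fold} vanishes for $a=3,5,7,\dots$, which is the modularity of the
usual Eisenstein series.

\section{The Taylor series}

We now deduce Theorem~\ref{t2}. The argument for~\eqref{exact} is the one
in~\cite{BC}, and we include it for completeness. For~\eqref{asy} we insert
partial fractions in~\eqref{greal}; a similar manipulation occurs
in~\cite[\S3]{BD}.

\begin{proof}[Proof of Theorem~\ref{t2}]
Substituting~\eqref{rep} in~\eqref{three} gives
\begin{align*}
g_a(1+z)={}&\frac{\zeta(-a)\cot\frac{\pi a}2}{(1+z)^{1+a}}
+\frac{\zeta(1-a)}\pi\pr{\frac{1-(1+z)^{-a}}z-\frac1{1+z}}\\
&+g_a(z)-(1+z)^{-1-a}g_a\pr{\frac z{1+z}}.
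\end{align*}
By~\eqref{g}, as $z\to0^+$ the second line is
\[
\sum_{n=1}^M\beta_nz^{2n-1}\pr{1-(1+z)^{-2n-a}}+O\pr{z^{2M+\frac12}}.
\]
Taking $M$ large and comparing coefficients of $z^m$, we get~\eqref{exact}.

Now insert the first series of~\eqref{r} in~\eqref{greal}, and put $y=nu$ in
the $n$th term. Since $\sum_nn^af(nu)=2\s_a(iu)$, we obtain
\[
g_a(z)=\frac2\pi\cos\frac{\pi a}2\int_0^\infty
\s_a(iu)\,u^a\pr{\frac1{zu+i}+\frac1{zu-i}}du
\]
for $\Re(a)>1$ and $z>0$. The convergence is absolute, because the terms are
positive when $a$ is real, and the formula extends to $\Re(z)>0$. Fix $A>1$.
For $|a|<A$ the bound $|\sigma_a(n)|\leq n^{A+1}$ gives
\begin{equation}\label{S}
\begin{aligned}
\s_a(iu)&\ll\Re(u)^{-A-3}&&(\Re(u)>0),\\
\s_a(iu)&=e^{-2\pi u}+O\pr{e^{-4\pi\Re(u)}}\qquad&&(\Re(u)\geq1).
\end{aligned}
\end{equation}
Differentiating $m>2A+4$ times, we find
\begin{equation}\label{gJ}
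\frac{g_a^{(m)}(\tau)}{m!}=\frac{2(-1)^m}{\pi\tau^{m+1}}\cos\frac{\pi a}2\,
\bigl(J(i/\tau)+J(-i/\tau)\bigr),
\end{equation}
where
\[
J(b):=\int_0^\infty\s_a(iu)\,u^{a-1}\pr{1+\frac bu}^{-m-1}du.
\]
By~\eqref{g} and~\eqref{S} both sides of~\eqref{gJ} are holomorphic in the disc
$|a|<A$, so~\eqref{gJ} holds throughout it. We take $A$ large enough for the
disc to contain the given $a$.

Fix $b\in\C'$, and put $\lambda:=\sqrt{2\pi mb}$ and $\rho:=\Re(\lambda)$, so
that $\rho\asymp|\lambda|\asymp\sqrt m$. By~\eqref{S} we may turn the path to
the ray $u=\lambda x/2\pi$, $x>0$; the pole $u=-b$ is not crossed. Thus
\[
J(b)=\pr{\frac\lambda{2\pi}}^a\int_0^\infty
\s_a\pr{\frac{i\lambda x}{2\pi}}x^{a-1}\pr{1+\frac\lambda{mx}}^{-m-1}dx.
\]
For $x\geq3$ the integrand is $O(x^Ae^{-\rho x})$. For $x\leq\frac13$ it is
bounded by a constant times $x^{-2A-4}(1+\frac\rho{mx})^{-m}$. When $m$ is
large this function increases on $(0,\frac13]$, and its value at $\frac13$ is
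$O(e^{-3\rho})$ because $\rho^2\ll m$. So these two ranges contribute
$O(e^{-3\rho})$ to the integral. For $\frac13\leq x\leq3$ we have
\[
(m+1)\log\pr{1+\frac\lambda{mx}}
=\frac\lambda x-\frac{\pi b}{x^2}+O\pr{m^{-\frac12}},
\]
and the integrand is
$e^{-\lambda(x+1/x)}x^{a-1}e^{\pi b/x^2}(1+O(m^{-1/2}))$. With
$v=\sqrt x-1/\sqrt x$, this range contributes
\[
e^{\pi b-2\lambda}\int_{-2/\sqrt3}^{2/\sqrt3}e^{-\lambda v^2}
\pr{1+cv+O\pr{v^2+m^{-\frac12}}}dv
\]
for a constant $c$. The odd term integrates to zero, and hence
\[
J(b)=\pr{\frac\lambda{2\pi}}^a\sqrt{\frac\pi\lambda}\;e^{\pi b-2\lambda}
\pr{1+O\pr{m^{-\frac12}}}.
\]
For $b=\pm i/\tau$ we have
$\lambda=e^{\pm\pi i/4}\sqrt{2\pi m/\tau}=\frac12(1\pm i)\mu$, so the main term
is
\[
\frac{\sqrt\pi}{(2\pi)^{\frac a2+\frac14}}\pr{\frac m\tau}^{\frac a2-\frac14}
e^{-\mu}\exp\pr{\mp i\pr{\mu-\frac\pi\tau-\frac\pi8(2a-1)}}.
\]
Adding the two in~\eqref{gJ} gives~\eqref{asy}.
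\end{proof}

\section{Cotangent sums}

The reciprocity formula is~\eqref{res} at a rational point.

\begin{proof}[Proof of Theorem~\ref{t3}]
Both sides are entire in $a$, so we may assume $\Re(a)<-1$. Then
\[
c_a\pr{\frac hk}=\sum_{n\geq1,\ k\nmid n}n^a\cot\frac{\pi nh}k .
\]
Take $z=h/k$ in~\eqref{res}. The points $nw$ with $k\nmid n$ and $n/w$ with
$h\nmid n$ each belong to one row only. They give the same terms as
in~\eqref{rows}, with sum
\[
c_a\pr{\frac hk}+\pr{\frac kh}^{1+a}c_a\pr{\frac kh}.
\]
The two rows meet at the points $t_\ell=\ell kw=\ell h/w$, $\ell\geq1$, near
which $K(t)=\pi^{-2}(t-t_\ell)^{-2}+O(1)$. These points contribute
\[
\frac\pi{w^{1+a}}\sum_{\ell\geq1}\frac{a(\ell kw)^{a-1}}{\pi^2}
=k^a\frac{a\zeta(1-a)}{\pi h}.
\]
The total is $\Phi_a(h/k)$, which is $-i\zeta(-a)\psi_a(h/k)$ by
Lemma~\ref{key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
Akatsuka, H.; Murakami, Y. \emph{An asymptotic property on a reciprocity law
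for the Bettin--Conrey cotangent sum.} arXiv:2402.14216.

\bibitem{ABB}
Auli, J.S.; Bayad, A.; Beck, M. \emph{Reciprocity theorems for Bettin--Conrey
sums.} Acta Arith. 181 (2017); arXiv:1601.06839.

\bibitem{BD}
Berndt, B.C.; Dixit, A. \emph{A transformation formula involving the Gamma and
Riemann zeta functions in Ramanujan's Lost Notebook.} arXiv:0904.1053.

\bibitem{BC}
Bettin, S.; Conrey, J.B. \emph{Period functions and cotangent sums.} Algebra
Number Theory 7 (2013), no.~1, 215--242; arXiv:1111.0931.

\bibitem{DH}
Darses, S.; Hillion, E. \emph{An exponentially averaged Vasyunin formula.}
arXiv:2004.10086.

\bibitem{DK}
Dixit, A.; Kumar, R. \emph{Applications of the Lipschitz summation formula and
a generalization of Raabe's cosine transform.} arXiv:2209.12658.

\bibitem{LZ}
Lewis, J.B.; Zagier, D. \emph{Period functions for Maass wave forms. I.} Ann.
of Math. (2) 153 (2001), no.~1, 191--258.

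\bibitem{Le}
Lewittes, J. \emph{Analytic continuation of the series $\sum(m+nz)^{-s}$.}
Trans. Amer. Math. Soc. 159 (1971), 505--509.

\bibitem{Li}
Lindel\"of, E. \emph{Le calcul des r\'esidus et ses applications \`a la
th\'eorie des fonctions.} Gauthier-Villars, Paris, 1905.

\bibitem{RG}
Rademacher, H.; Grosswald, E. \emph{Dedekind sums.} Carus Mathematical
Monographs 16, Mathematical Association of America, 1972.

\bibitem{Si}
Siegel, C.L. \emph{A simple proof of $\eta(-1/\tau)=\eta(\tau)\sqrt{\tau/i}$.}
Mathematika 1 (1954), 4.

\end{thebibliography}
\end{document}
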